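\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
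\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Components of varieties of elementary subalgebras]
{Connected components of varieties of elementary subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected components of the variety $\bE(r,\fg)$ of
$r$-dimensional elementary subalgebras of the Lie algebra $\fg$ of a simple
algebraic group, for every $r$ and every odd characteristic. In rank at least
three we also find exactly when the Grassmann bundle attached to a maximal
abelian ideal of a Borel subalgebra is such a component. For example,
$\bE(r,\fsl_n)$ is the disjoint union of these bundles precisely when
$r>\lfloor (n-1)^2/4\rfloor+1$. In characteristic two the answers are different.
There we describe the components by a finite graph for all simply connected
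groups, and explicitly for $\SL_n$.
\end{abstract}

\maketitle

\section*{Introduction}

A subalgebra $\epsilon$ of a restricted Lie algebra $\fg$ is called
{\it elementary} when the bracket and the $p$-th power map both vanish on it.
The elementary subalgebras of dimension $r$ form a projective variety
$\bE(r,\fg)\subset\Grass(r,\fg)$, introduced by Carlson, Friedlander and
Pevtsova \cite{CFP} as a setting for generalized support varieties. We study
this variety, for arbitrary $r$, when $\fg$ is the Lie algebra of a simple
algebraic group $G$.

Earlier computations concern the two ends of the range of $r$. The largest
possible value $r_{\max}$ goes back, in characteristic $0$, to Schur \cite{Sch}
and Malcev \cite{Mal}. The main theorems of \cite{CFP} compute
$\bE(r_{\max},\fg)$ in types $A$ and $C$ for $p>2$. Pevtsova and Stark
\cite{PS} extended them to all types when $p$ is good and does not divide the
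order of the fundamental group of $G$: outside types $A_2$ and $G_2$, one
obtains a disjoint union of flag varieties. Pan \cite{Pan} found the
irreducible components of $\bE(r_{\max}-1,\fg)$ in type $A$, and reports there
on corresponding results of his thesis for the other classical types. At the
other end, Premet's work on commuting nilpotent pairs \cite{Prem} applies to
$\bE(2,\fg)$, and Chang and Farnsteiner \cite{CF} proved general connectedness
theorems for $r=2$. Orbits and rational points were studied by Warner \cite{War}.

Our results are expressed through a small graph $\Gamma_r$. Its vertices are
the maximal abelian ideals $\fm$ of a Borel subalgebra with $\dim\fm\ge r$, and
two of them are joined when their intersection has dimension at least $r-1$.
Section~\ref{sec:ideals} reads this graph off the Dynkin diagram. In Sections
\ref{sec:large} and \ref{sec:comp} we prove the following for $p>2$ and $G$ of
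any isogeny type.

\medskip
$\bullet$ For every $r$, the connected components of $\bE(r,\fg)$ correspond
bijectively to those of $\Gamma_r$ (Theorem~\ref{thm:comp}; type $G_2$ with
$p=3$ is settled separately). Corollary~\ref{cor:list} lists all disconnected
cases. For instance, in type $E_8$ the only one is $r=34$.

\medskip
$\bullet$ In rank at least $3$, Theorem~\ref{thm:bundle} gives a necessary and
sufficient condition for the Grassmann bundle $G\times^P\Grass(r,\fm)$ to map
isomorphically onto a connected component. In the simply laced types the
condition is that $\fm$ be an isolated vertex of $\Gamma_r$.

\medskip
$\bullet$ We thereby identify $\bE(r,\fg)$ for all $r$ above an explicit
threshold (Theorem~\ref{thm:stable}). The threshold is
$\lfloor(n-1)^2/4\rfloor+1$ for $\fsl_n$ and $\binom n2+1$ for $\fsp_{2n}$, and
these values are optimal. This covers about $n/2$, respectively $n-1$, values
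of $r$. For $r=r_{\max}$ it extends the theorem of \cite{PS}, in rank at least
$3$, to all odd primes.

\medskip
The first two statements are false for $p=2$. In Section~\ref{sec:two} we
describe the components in that characteristic, for every simply connected $G$
and every $r$, by a different finite graph. We make this description explicit,
and prove a Grassmann bundle theorem, only for $\SL_n$. We do not determine the
irreducible components of $\bE(r,\fg)$ below the threshold.

The proofs reduce each question to the Borel fixed points of $\bE(r,\fg)$.
Borel's theorem is used for connectedness in \cite{CF}, and the passage to
stable curves in Lemma~\ref{lem:chain} is a standard device in the spirit of
Horrocks \cite{Hor}. The combinatorics of abelian ideals is due to Panyushev
\cite{Pa} and Suter \cite{Su}. The main new step is a computation of tangent
spaces at the fixed points. It is related to Kostant's computation of the
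cohomology of nilradicals in characteristic $0$ \cite{Ko}, and its hypothesis,
the absence of operators of rank one, recalls the finite type criterion of
\cite{GQS}. One case, type $B_n$ with $r=r_{\max}$, is quoted from \cite{PS}.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $G$
is a simple algebraic group over $k$, assumed simply connected if $p=2$, and
$\fg=\Lie G$. We take $r\geq1$ and give $\bE(r,\fg)$ its reduced structure.
Since nilpotent matrices have trace zero, results on $\fsl_n$ also apply to
$\gl_n$.

\section{Abelian ideals and the graph $\Gamma_r$}\label{sec:ideals}

We first identify the Borel fixed points of $\bE(r,\fg)$, and then record how
the maximal abelian ideals intersect.

\begin{notation}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with roots
$\Phi\supset\Phi^+$ and highest root $\theta$. Simple roots $\alpha_i$ and
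coordinates $e_i$ are as in \cite{Bour}. Put $\fh=\Lie T$, let $\fn$ be the span
of the positive root spaces, and let $\fz\subset\fh$ be the common kernel of the
roots. We use Chevalley root vectors $x_\alpha$, with
$h_\alpha=[x_\alpha,x_{-\alpha}]$; our conventions ensure $h_\alpha\neq0$.
For $I\subset\Phi$, let $\fg_I$ be the span of the $x_\gamma$, $\gamma\in I$.
An {\it abelian ideal} is a subset $I\subset\Phi^+$ such that
$(I+\Phi^+)\cap\Phi\subset I$ and $(I+I)\cap\Phi=\emptyset$.

In the simply laced case we normalize $(\alpha,\alpha)=2$. Then
$[x_\alpha,x_\beta]\ne0$ exactly when $(\alpha,\beta)<0$, and distinct members of
an abelian ideal have inner product $0$ or $1$.
\end{notation}

\begin{lemma}\label{lem:fixed}
The $T$-fixed points of $\bE(r,\fg)$ are finite in number, and each $B$-fixed
point is $\fg_I$ for some $I\subset\Phi^+$. Suppose that $\Phi$ is simply laced,
or that $p>2$, with $p>3$ in type $G_2$. Then the sets $I$ which occur are the
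abelian ideals of cardinality $r$.
\end{lemma}

\begin{proof}
An elementary subalgebra meets $\fh$ trivially, so a $T$-stable one has the form
$\fg_I$. If it is $B$-stable and contains $x_{-\alpha}$ with $\alpha>0$, then it
contains $h_\alpha$, which is impossible. Under the extra hypothesis,
$[x_\alpha,x_\beta]\neq0$ whenever $\alpha+\beta\in\Phi$, so $I$ is an abelian
ideal. The converse is clear, because $x_\gamma^{[p]}=0$ and the $p$-th power map
is semilinear on an abelian subalgebra.
\end{proof}

\begin{defn}
The vertices of the graph $\Gamma_r$ are the maximal abelian ideals $M$ with
$|M|\ge r$. Distinct vertices $M,M'$ are joined if $|M\cap M'|\ge r-1$.
\end{defn}

Note that distinct maximal abelian ideals with $|M\cap M'|\geq r-1$ are
automatically vertices. The maximal abelian ideals $M_i$ are indexed by the long
simple roots $\alpha_i$. Their cardinalities $d_i$ are shown in
Table~\ref{table}, together with a number $\rho$ that will be our threshold.

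\begin{table}[ht]
\caption{Maximal abelian ideals and the threshold $\rho$}\label{table}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
Type & $d_i$ & $\rho$\\ \hline
$A_{n-1}$ & $i(n-i)$ & $\lfloor (n-1)^2/4\rfloor+1$\\
$B_n$, $n\ge3$ & $d_1=2n-1$; \ $d_i=2n-2+\binom{i-1}2$, $2\le i<n$ & $\binom n2-n+4$\\
$C_n$, $n\ge2$ & $d_n=\binom{n+1}2$ & $\binom n2+1$\\
$D_n$, $n\ge4$ & $d_1=2n-2$; \ $d_{n-1}=d_n=\binom n2$; & $\binom n2-n+3$\\
 & $d_i=2n-3+\binom{i-1}2$, $2\le i\le n-2$ & \\
$E_6$ & $16,11,13,12,13,16$ & $13$\\
$E_7$ & $17,20,18,19,20,22,27$ & $22$\\
$E_8$ & $36,34,34,33,32,31,30,29$ & $34$\\
$F_4$ & $d_1=8$, \ $d_2=9$ & $8$\\
$G_2$ & $d_2=3$ & \\ \hline
\end{tabular}
\end{table}

\begin{prop}\label{prop:graph}
Let $\alpha_i,\alpha_j$ be distinct long simple roots.
\begin{enumerate}
\item $M_i\cap M_j\subset M_s\cap M_t$ for each edge $\{\alpha_s,\alpha_t\}$ on
the path from $\alpha_i$ to $\alpha_j$ in the Dynkin diagram.
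\item Outside type $A$, if $\alpha_i$ and $\alpha_j$ are adjacent, then
$|M_i\cap M_j|=\min(d_i,d_j)-1$. Hence the components of $\Gamma_r$ are those of
the Dynkin subdiagram on the long simple roots $\alpha_i$ with $d_i\ge r$.
\item In type $A_{n-1}$ we have $|M_i\cap M_{i+1}|=i(n-1-i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Panyushev attaches to each long positive root $\nu$ an abelian ideal $M(\nu)$,
written $I(\nu)_{\max}$ in \cite{Pa}, with $M(\alpha_i)=M_i$. By
\cite[Cor.~2.4, Thm.~2.5]{Pa}, the map $\nu\mapsto M(\nu)$ reverses the root
order, and $M(\nu)\cap M(\nu')=M(\nu\vee\nu')$, where $\nu\vee\nu'$ is the least
upper bound. Since $\alpha_i\vee\alpha_j$ is the sum of the simple roots on the
path, (1) follows.

The main theorem of \cite{Su} gives
\[
|M(\nu)|=h^\vee-\hgt(\nu^\vee)+N(\nu).
\]
Here $h^\vee$ is the dual Coxeter number, and $N(\nu)$ counts the positive roots
involving the affine simple root $\alpha_0$ in the finite root system generated
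by the affine simple roots orthogonal to $\nu$. This yields the values $d_i$.
Outside type $A$ the extended diagram is a tree. If $\alpha_i,\alpha_j$ are
adjacent and $\alpha_i$ is the nearer to $\alpha_0$, then
$N(\alpha_i+\alpha_j)=N(\alpha_i)$. Thus $|M_i\cap M_j|=d_i-1$, which is less than
$d_j$. Together with (1), this proves (2). Finally, in type $A$ we have
$M_i=\{e_s-e_t: s\le i<t\}$, which gives (3).
\end{proof}

In particular, in rank at least $3$ and outside type $C$, the graph $\Gamma_r$
has an edge if and only if $r\le\rho$. The edges of $\Gamma_r$ come from lines in
$\bE(r,\fg)$.

\begin{lemma}\label{lem:line}
Assume $p>2$. Let $M,M'$ be joined in $\Gamma_r$. Choose $J\subset M\cap M'$ with
$|J|=r-1$, and choose $\gamma\in M\setminus M'$ and $\gamma'\in M'\setminus M$.
Then $\gamma'-\gamma$ is not a root, and the subspaces
\[
\fg_J\oplus k(sx_\gamma+tx_{\gamma'}),\qquad [s:t]\in\bP^1,
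\]
form a line in $\bE(r,\fg)$ which meets both $\Grass(r,\fg_M)$ and
$\Grass(r,\fg_{M'})$.
\end{lemma}

\begin{proof}
If $\gamma'-\gamma$ were a root, then according to its sign we would have
$\gamma'\in M$ or $\gamma\in M'$. The displayed subspaces are abelian. The bracket
$[x_\gamma,x_{\gamma'}]$ lies in $\fg_{M\cap M'}$, so it commutes with $x_\gamma$
and $x_{\gamma'}$. Since $p\geq3$, Jacobson's formula gives
$(sx_\gamma+tx_{\gamma'})^{[p]}=0$.
\end{proof}

\section{Elementary subalgebras of large dimension}\label{sec:large}

In this section $p>2$ and $\Phi$ has rank at least $3$. Let $M$ be a vertex of
$\Gamma_r$. Put $\fm=\fg_M$ and $\fc=\fm\oplus\fz$, and let $P\supset B$ be the
reduced stabilizer of $\fm$, with Lie algebra $\fp$. We study the morphism
\[
\pi_M\colon G\times^P\Grass(r,\fm)\longrightarrow\bE(r,\fg),\qquad
[g,\epsilon]\mapsto g\cdot\epsilon ,
\]
whose source is a Grassmann bundle over $G/P$.

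For a subspace $\epsilon\subset\fm$, a {\it cocycle} on $\epsilon$ is a linear map
$\phi\colon\epsilon\to\fg$ such that
\[
[\phi(x),y]=[\phi(y),x]\qquad\text{for all } x,y\in\epsilon .
\]
We call $\phi$ {\it trivial} if $\phi-\ad z$ takes values in $\fc$ for some
$z\in\fg$.

\begin{prop}\label{prop:crit}
Suppose that for each abelian ideal $I\subset M$ of cardinality $r$,
\begin{enumerate}
\item[(a)] the centralizer of $\fg_I$ in $\fg$ is $\fc$, and
\item[(b)] every cocycle on $\fg_I$ is trivial.
\end{enumerate}
Then $\pi_M$ is an isomorphism onto a connected component of $\bE(r,\fg)$.
\end{prop}

\begin{proof}
Let $\cZ\subset\Grass(r,\fg)$ be the closed subscheme on which the bracket
vanishes on the tautological bundle. Its tangent space at $\epsilon\subset\fm$ is
the space of cocycles modulo $\Hom(\epsilon,\epsilon)$. Consider the smooth
variety $Y=G\times^P\Grass(r,\fc)$, its closed subvariety
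$Y_0=G\times^P\Grass(r,\fm)$, and the natural map $f\colon Y\to\cZ$. The $B$-fixed
points of $Y_0$ are the points $y=[1,\fg_I]$ with $I$ as in the statement. By (b),
$df_y$ is surjective.

To see that $df_y$ is injective, we must show that $[z,\fg_I]\subset\fc$ implies
$z\in\fp$. For $u\in\fm$ and $x\in\fg_I$ we have $[[z,u],x]=[[z,x],u]=0$. Hence
$[z,\fm]\subset\fc$ by (a). This condition on $z$ is $T$-stable, so we may take
$z=x_{-\beta}$ with $\beta>0$. Then $\beta\notin M$, because $h_\beta\notin\fz$.
Moreover, if $\gamma\in M$ and $\gamma-\beta$ is a root, then $\gamma-\beta\in M$.
So the root subgroup of $-\beta$ stabilizes $\fm$, and $z\in\fp$.

Thus $f$ is quasi-finite at $y$, and
$\dim_{f(y)}\cZ\ge\dim Y=\dim T_{f(y)}\cZ$. It follows that $\cZ$ is smooth at
$f(y)$ and that $f$ is \'etale at $y$. The \'etale locus is open and $G$-stable, so
by Borel's fixed point theorem it contains $Y_0$.

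The $p$-th power map is injective on $\fz$, so $f^{-1}(\bE(r,\fg))=Y_0$ as sets.
This preimage is \'etale over the reduced scheme $\bE(r,\fg)$, so it equals $Y_0$
as a scheme. Therefore $\pi_M$ is proper and \'etale, that is, a finite \'etale
cover of a connected component. The fibre over $\fg_I$ is finite and $B$-stable,
so it consists of $B$-fixed points. It is therefore the single point $[1,\fg_I]$,
and the cover has degree one.
\end{proof}

We verify (a) and (b) first in the simply laced case. Write
$\mu(M)=\max_{M'\neq M}|M\cap M'|$, so that the vertex $M$ is isolated exactly when
$r\ge\mu(M)+2$.

\begin{lemma}\label{lem:cent}
If $\Phi$ is simply laced and $x\in\fg\setminus\fc$, then the centralizer
$C_\fm(x)$ of $x$ in $\fm$ has dimension at most $\mu(M)$.
\end{lemma}

\begin{proof}
The function $\dim C_\fm(x)$ on $\bP(\fg/\fc)$ is upper semicontinuous and
$B$-invariant, so it attains its maximum at a $B$-fixed point. We may thus assume
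that $x$ is a weight vector, that $[\fn,x]\subset\fc$, and that $C_\fm(x)=\fg_K$
with $K$ an abelian ideal. The weight of $x$ is not a negative root $-\beta$,
since $h_\beta\notin\fz$.

Suppose $x=x_\beta$ with $\beta>0$. A root $\beta+\alpha$ with $\alpha>0$ lies in
$M$ and has inner product $1$ with $\beta$, so it lies in $K$. Hence
$K\cup\{\beta\}$ is an abelian ideal. It lies in some $M'\neq M$, and
$|K|\le\mu(M)$.

Suppose $x\in\fh$. Then $\alpha(x)=0$ for all $\alpha\in\Phi^+\setminus M$. One
passes from any $\gamma\in M$ to $\theta$ by successively adding simple roots, and
none of these lies in $M$, because $M$ is abelian. So $\gamma(x)=\theta(x)$ for
all $\gamma\in M$. This value is nonzero since $x\notin\fz$, and $K$ is empty.
\end{proof}

The next lemma is the main source of the difference between odd and even
characteristic.

\begin{lemma}\label{lem:three}
Let $\Phi$ be simply laced and let $(\chi,\chi)=4$. Let $\gamma_1,\gamma_2,\gamma_3$
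be roots with $\gamma_i+\chi\in\Phi$ and $(\gamma_i,\gamma_j)=1$ for $i\ne j$. Put
$x_i=x_{\gamma_i}$. If $y_i\in kx_{\gamma_i+\chi}$ satisfy $[y_i,x_j]=[y_j,x_i]$ for
all $i,j$, then $y_1=y_2=y_3=0$.
\end{lemma}

\begin{proof}
We have $(\gamma_i,\chi)=-2$, so $(\gamma_i+\chi,\gamma_j)$ is $0$ for $i=j$ and
$-1$ otherwise. Choose $u\in kx_{\gamma_1-\gamma_2}$ with $[u,x_2]=x_1$. It commutes
with $x_3$ and $y_3$. Applying $\ad u$ to $[y_2,x_3]=[y_3,x_2]$ gives
$[[u,y_2],x_3]=[y_3,x_1]=[y_1,x_3]$, whence $[u,y_2]=y_1$. Applying $\ad u$ to
$[y_2,x_2]=0$ now gives $0=[y_1,x_2]+[y_2,x_1]=2[y_2,x_1]$. So $y_2=0$, and the
others vanish by symmetry.
\end{proof}

\begin{prop}\label{prop:ADE}
If $\Phi$ is simply laced and $M$ is an isolated vertex of $\Gamma_r$, then
conditions {\rm(a)} and {\rm(b)} hold.
\end{prop}

\begin{proof}
Fix $I$. By Lemma~\ref{lem:cent},
\begin{equation}\label{eq:rank}
\text{$\ad x\colon\fg_I\to\fg$ has rank at least $2$ for every $x\notin\fc$.}
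\end{equation}
This gives (a). For (b) we may assume that the cocycle $\phi$ has a $T$-weight
$\chi$. Put $y_\gamma=\phi(x_\gamma)$ and $S=\{\gamma\in I:y_\gamma\notin\fc\}$, and
assume $S\neq\emptyset$. For $\gamma\in S$ let
\[
S_\gamma=\{\delta\in I:[y_\gamma,x_\delta]\neq0\}.
\]
The cocycle identity gives $S_\gamma\subset S$, and \eqref{eq:rank} gives
$|S_\gamma|\ge2$. In particular $|S|\geq2$.

{\it Case 1: $\chi$ is not a root.} For $\gamma\in S$, the weight $\gamma+\chi$ is a
root different from $\gamma$. So $(\chi,\chi)\in\{4,6,8\}$ and
$2(\gamma,\chi)=-(\chi,\chi)$. For distinct $\gamma,\delta\in S$ we obtain
\begin{equation}\label{eq:norm}
|\gamma+\delta+\chi|^2=4+2(\gamma,\delta)-(\chi,\chi).
\end{equation}
This excludes $(\chi,\chi)=8$.

If $(\chi,\chi)=6$, then \eqref{eq:norm} forces $(\gamma,\delta)=1$ and
$\gamma+\delta=-\chi$. Thus $S=\{\gamma,\delta\}$, and $y_\gamma,y_\delta$ have
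weights $-\delta,-\gamma$. Every other $x_\eta$ with $\eta\in I$ commutes with
$y_\gamma$ and $y_\delta$, so $\eta$ is orthogonal to $\gamma$ and $\delta$. Then
$\ad x_{\gamma-\delta}$ has rank exactly $1$ on $\fg_I$, contrary to
\eqref{eq:rank}.

If $(\chi,\chi)=4$, then $\gamma\notin S_\gamma$, so $|S|\ge3$. Suppose two members
$\gamma,\delta$ of $S$ were orthogonal. Then $\gamma+\delta=-\chi$, and the cocycle
identity makes $h_\delta$ a nonzero multiple of $h_\gamma$. But
$\gamma(h_\delta)=0$ and $\gamma(h_\gamma)=2$. So distinct members of $S$ have inner
product $1$, and Lemma~\ref{lem:three} gives a contradiction.

{\it Case 2: $\chi=-\beta$ is a root.} Let
\[
R=\{\gamma\in I:(\gamma,\beta)=1,\ \gamma-\beta\notin M\}.
\]
Then $S\subset R\cup\{\beta\}$, and $y_\gamma=c_\gamma[x_{-\beta},x_\gamma]$ for
$\gamma\in R$, with $c_\gamma\in k$. It suffices to show that the $c_\gamma$ have a
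common value $c$. Indeed, the set $S$ for the cocycle $\phi-c\ad x_{-\beta}$ then
has at most one element, and so is empty.

Make $R$ into a graph by joining orthogonal roots. If $\gamma,\delta\in R$ are
orthogonal, then
$[[x_{-\beta},x_\gamma],x_\delta]=[[x_{-\beta},x_\delta],x_\gamma]\neq0$, so
$c_\gamma=c_\delta$. Next let $\gamma\in R$ and $\delta\in I$, with
$(\gamma-\beta,\delta)<0$. Then either $\delta=\beta$, or $(\delta,\beta)=1$ and
$(\delta,\gamma)=0$. In the latter case $(\delta-\beta,\gamma)=-1$, so
$\delta-\beta\notin M$ and $\delta$ is a neighbour of $\gamma$ in $R$. Applying
\eqref{eq:rank} to $x_{\gamma-\beta}$, we see that every vertex has at least one
neighbour, and at least two if $\beta\notin I$.

Let $\{\gamma,\gamma'\}$ and $\{\delta,\delta'\}$ be edges in different components of
$R$. The four inner products between the two pairs equal $1$. Hence
$|\gamma+\gamma'-\delta-\delta'|^2=0$, that is,
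\begin{equation}\label{eq:sum}
\gamma+\gamma'=\delta+\delta'.
\end{equation}
If $\beta\notin I$, this is impossible, since it leaves only one choice for the
neighbour $\delta'$ of $\delta$. So $R$ is connected and we are done. If
$\beta\in I$, put $h=y_\beta\in\fh$. For $\gamma\in R$,
\begin{equation}\label{eq:h}
\gamma(h)x_\gamma=[y_\gamma,x_\beta]
=c_\gamma[[x_{-\beta},x_\beta],x_\gamma]=-c_\gamma x_\gamma .
\end{equation}
Evaluating \eqref{eq:sum} on $h$ gives $2c_\gamma=2c_\delta$, as required.
\end{proof}

The remaining types require three separate computations.

\begin{prop}\label{prop:BCF}
Conditions {\rm(a)} and {\rm(b)} hold in the following cases:
\begin{enumerate}
\item type $C_n$, with $r\ge\binom n2+2$;
\item type $B_n$, with $M=M_1$ and $r=2n-1$;
\item type $F_4$, with $M=M_2$ and $r=9$.
\end{enumerate}
\end{prop}

\begin{proof}
In these types $\fz=0$, and $\fg$ does not depend on the isogeny type.

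(1) Identify $\fg=\fsp(V)$ with $S^2V$, so that $\fg$ acts on itself by derivations
of the polynomial ring $S(V)$. Then $\fm=S^2L=\{z\in\fg: zL=0\}$ for a Lagrangian
$L$. The ideal $I$ omits at most $n-2$ roots of $M$, while $e_2+e_n$ lies above the
$n-1$ roots $e_j+e_n$, $j\geq 2$. So $e_2+e_n\in I$. Hence $\fg_I\supset L_2L$ for a
plane $L_2\subset L$, with basis $\ell_1,\ell_2$. If $z$ kills $\ell_1^2$ and all
$\ell_1u$ with $u\in L$, then $zL=0$. This proves (a).

For any symmetric bilinear form $b$ on $L$ there is $z_b\in\fg$, in the opposite
nilradical, with
\[
[z_b,vw]\,u=b(v,u)w+b(w,u)v\qquad(u,v,w\in L).
\]
Let $\phi$ be a cocycle and let $\ell,m\in L_2$ be independent. The identity for the
pair $(\ell^2,m^2)$ reads $m\cdot\phi(\ell^2)m=\ell\cdot\phi(m^2)\ell$. Hence
$\phi(\ell^2)L_2\subset k\ell$. The identity for $(\ell^2,mu)$ then shows that
$\phi(\ell^2)L\subset k\ell$. Write $\phi(\ell_i^2)u=2b_i(u)\ell_i$. The first
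identity gives $b_1(\ell_2)=b_2(\ell_1)$, so $b_i=b(\ell_i,-)$ for some symmetric
$b$. After subtracting $\ad z_b$ we have $\phi(\ell_i^2)L=0$. The identity for
$(\ell_i^2,y)$ now gives $\phi(y)L_2=0$ for all $y\in\fg_I$.

Next, the identity for $(\ell_1u,\ell_2u')$ reads
$\ell_2\cdot\phi(\ell_1u)u'=\ell_1\cdot\phi(\ell_2u')u$. So
$\phi(\ell_1u)u'=b'(u,u')\ell_1$ for a bilinear form $b'$ with $b'(L,L_2)=0$. The
identity for $(\ell_1u,\ell_1u')$ shows that $b'$ is symmetric. After subtracting
$\ad z_{b'}$ we have $\phi(\ell_1u)L=0$ for all $u$, and still $\phi(y)L_2=0$. The
identity for $(\ell_1u,y)$ finally gives $\phi(y)L=0$, that is, $\phi(y)\in\fm$.

(2) There is a grading $\fg=\fg(-1)\oplus\fg(0)\oplus\fg(1)$ with $\fm=\fg(1)$. Both
$\fg(\pm1)$ are copies of a quadratic space $W$ of dimension $2n-1$, and $\fg(0)$
acts faithfully on $\fg(1)$ as $k\cdot\mathrm{id}\oplus\fso(W)$, where
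$\fso(W)=\Lambda^2W$. The two components of the bracket of $z\in\fg(-1)$ and
$x\in\fg(1)$ are nonzero multiples of $(z,x)$ and $z\wedge x$. This gives (a).

A cocycle with values in $\fg(-1)$ satisfies $\phi(x)\wedge y=\phi(y)\wedge x$. As
$\dim W\geq3$, this gives $\phi(x)\in kx$ for all $x$. So $\phi$ is a scalar, and
the scalar is $0$ since $p\ne2$. A cocycle with values in $\fg(0)$ takes values in
$\fso(W)$ after we subtract a suitable $\ad z$. Then $(\phi(x)y,w)$ is symmetric in
$x,y$ and skew in $y,w$, hence zero.

(3) Grade $\fg=\bigoplus_{j=-2}^2\fg(j)$ by twice the first coordinate of a root.
The even part is $\fso_9$, graded as in (2), and $\fg(1)$ has the eight roots
$\frac12(1,\pm1,\pm1,\pm1)$. We have $\fm=\fg(2)\oplus ks\oplus ks'$, where $s,s'$
are root vectors for $\frac12(1,1,1,\pm1)$. The Levi factor of $P$ has simple roots
$\alpha_1,\alpha_3$, so $\dim G/P=22$. Inspection of the roots shows the following.
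\begin{itemize}
\item The centralizer of $\fg(2)$ is $\fg(1)\oplus\fg(2)$.
\item The centralizer $C$ of $s$ in $\fg(1)$ is spanned by the root vectors with at
most one minus sign, and the centralizer of $s'$ in $C$ is $ks\oplus ks'$.
\item $\dim[\fg(1),s]=4$, $\dim([\fg(1),s]+[\fg(1),s'])=5$, and $\dim[C,s']=2$.
\end{itemize}
So (a) holds. By the proof of Proposition~\ref{prop:crit}, the trivial cocycles
modulo $\Hom(\fm,\fm)$ then form a space of dimension $22$. It suffices to show that
all cocycles modulo $\Hom(\fm,\fm)$ form a space of dimension at most $22$. We
count by degree; positive degrees contribute nothing.

In degree $0$, the pair $\phi(s),\phi(s')$ ranges over a space of dimension $12$,
subject to the $5$ conditions $[\phi(s),s']=[\phi(s'),s]$. This contributes $7$.

In degree $-1$, the class of $\phi$ is determined by $\phi(s),\phi(s')\in\fg(0)$.
The operator $\phi(s)$ on $\fg(2)$ has image in $[\fg(1),s]$. Such operators in
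$k\cdot\mathrm{id}\oplus\fso_7$ form a space of dimension at most $1+\binom42=7$. If
$\phi(s)=0$, then $\phi(\fg(2))\subset C$, so $\phi(s')$ has image in the plane
$[C,s']$. An operator with nonzero scalar part has isotropic kernel, hence rank at
least $4$. So $\phi(s')$ lies in the line $\Lambda^2[C,s']$. This degree contributes
at most $8$.

In degrees at most $-2$, a cocycle is determined by its restriction to $\fg(2)$. By
the argument of (2), degrees $-2$ and $-4$ together contribute at most $7$.

Finally, let $\phi$ be a weight vector of degree $-3$. Suppose that
$\phi(x_\gamma)\ne0$ has weight $\frac12(-1,\eta_2,\eta_3,\eta_4)$, where
$x_\gamma\in\fg(2)$. This vector commutes with neither $x_{e_1}$ nor
$x_{e_1-\eta_2e_2}$, so $\phi$ is nonzero on both. We may therefore take
$\gamma=e_1$. Repeating the argument with $e_1-\eta_2e_2$ in place of $\gamma$, we
find $\phi(x_{e_1+\eta_2e_2})\neq0$. But its weight has second coordinate
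$\frac32\eta_2$, which is impossible. The total is at most $7+8+7=22$.
\end{proof}

\begin{thm}\label{thm:bundle}
Assume that $p>2$ and that $G$ has rank at least $3$. Let $M$ be a vertex of
$\Gamma_r$. Then $\pi_M$ is an isomorphism onto a connected component of
$\bE(r,\fg)$ if and only if
\begin{enumerate}
\item $M$ is an isolated vertex of $\Gamma_r$, and
\item $r=|M|$ in type $B_n$, and $r\ge\binom n2+2$ in type $C_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that (1) and (2) hold. By Proposition~\ref{prop:graph}, every case is
covered by Propositions \ref{prop:crit}, \ref{prop:ADE} and \ref{prop:BCF}, except
for $M_{n-1}$ in type $B_n$ with $n\ge4$ and $r=r_{\max}$. For that case we use the
main theorem of \cite{PS}: in type $B_n$ with $p>2$, the orbit maps identify
$\bE(r_{\max},\fg)$ with the disjoint union of the flag varieties $G/P$ attached to
the abelian ideals of cardinality $r_{\max}$.

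Conversely, suppose that $M$ is joined to $M'$. The line of Lemma~\ref{lem:line}
has at $\epsilon=\fg_{J\cup\{\gamma\}}$ a tangent vector whose image in
$\Hom(\epsilon,\fg/\fm)$ is nonzero of weight $\gamma'-\gamma$. This weight is not a
root. So the vector is not in the image of $d\pi_M$ at $[1,\epsilon]$, and $\pi_M$
is not an isomorphism onto a component.

In type $B_n$, an isolated vertex with $r<|M|$ must be
$M_{n-1}=\{e_i+e_j\}_{i<j}\cup\{e_1\}$. The Levi subgroup $\GL_n$ stabilizes the span
of the $x_{e_i+e_j}$ but moves $\fm$. So $\pi_M$ is not injective.

In type $C_n$ all $B$-fixed points lie in $\Grass(r,\fm)$, so $\bE(r,\fg)$ is
connected. As a matrix, $x=x_{e_1-e_n}+x_{e_2+e_n}$ satisfies $x^3=0\neq x^2$, and it
commutes with the $\binom n2$ vectors $x_{e_i+e_j}$, $i\le j<n$. If
$r\le\binom n2+1$, then $x$ lies in a point of $\bE(r,\fg)$. All elements of $\fm$
have square zero, so $\pi_M$ is not surjective.
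\end{proof}

We can now describe the whole variety above the threshold of Table~\ref{table}.
Write $X_i=G\cdot\Grass(r,\fg_{M_i})$ for the image of $\pi_{M_i}$.

\begin{thm}\label{thm:stable}
Assume that $p>2$, that $G$ has rank at least $3$, and that $r>\rho$.
\begin{enumerate}
\item $\bE(r,\fg)$ is the disjoint union of the irreducible varieties $X_i$ with
$d_i\geq r$.
\item Each $\pi_{M_i}$ is an isomorphism onto $X_i$, except in type $B_n$ with
$r<d_i$.
\end{enumerate}
For $r\le\rho$, the map $\coprod\pi_{M_i}$ is never an isomorphism onto $\bE(r,\fg)$.
\end{thm}

\begin{proof}
Every connected component contains a $B$-fixed point. So everything follows from
Theorem~\ref{thm:bundle}, except for (1) in type $B_n$ with $n\ge5$. We treat this
case by induction on $n$, using a filtration like those in the inductive proofs
of \cite{CFP}.

Let $\fg=\fso(V)$ and let $\epsilon$ be elementary of dimension
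$r\ge\binom n2-n+5$. The only vertex of $\Gamma_r$ is $M_{n-1}$. It suffices to show
that $\epsilon$ kills a maximal isotropic subspace $L$. Indeed, $\epsilon$ then lies
in the nilradical $L\oplus\Lambda^2L$, where the bracket on $L$ is the exterior
product. Its image in $L$ has dimension at most one, so $\epsilon$ is conjugate into
$\fg_{M_{n-1}}$.

Choose $0\ne v\in\epsilon V$ with $\epsilon v=0$. This vector is isotropic, and we
may assume that $kv$ is $B$-stable. Put $\bar V=v^\perp/kv\simeq\fg_{M_1}$. Let
$W=\epsilon\cap\fg_{M_1}\subset\bar V$, and let $\bar\epsilon$ be the image of
$\epsilon$ in $\fso(\bar V)$. Then $\bar\epsilon$ is elementary, kills $W$, and has
dimension $r-\dim W$. The condition $\dim W>n$ is closed and $B$-stable, and it
fails at every $B$-fixed point because $|M_1\cap M_{n-1}|=n$. Hence $\dim W\le n$.

We claim that $\bar\epsilon$ kills a maximal isotropic subspace $\bar L$ of $\bar V$.
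We may assume that $W$ contains no such subspace. Let $t$ be the rank of the form
on $W$, and suppose first that $n\geq6$.
\begin{itemize}
\item If $t=0$, then $\dim W\le n-2$, so $\dim\bar\epsilon>\rho(B_{n-1})$. Apply the
induction hypothesis.
\item If $t=1$, then $\dim W\le n-1$ and $\bar\epsilon\subset\fso_{2n-2}$, with
$\dim\bar\epsilon>\rho(D_{n-1})$. Apply (1) in type $D_{n-1}$.
\item If $t\ge2$, then $\bar\epsilon\subset\fso_{2n-3}$ and
$\dim\bar\epsilon\ge\binom{n-2}2+2$. This exceeds every $d_i$ in type $B_{n-2}$, which
is impossible.
\end{itemize}
For $n=5$ the same inequalities, with (1) in types $B_4$, $D_4$ and $B_3$, leave one
further possibility: $\bar\epsilon$ is conjugate to the ideal $\fg_{M_1}$ of
$\fso_9$, $\fso_8$ or $\fso_7$. It then has dimension $7$, $6$ or $5$, and the
subspace of $\bar V$ that it kills has dimension $1$, $2$ or $3$, respectively. This
gives $r\le8$, a contradiction. The claim follows.

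Let $L\subset v^\perp$ be the preimage of $\bar L$, so that $\epsilon L\subset kv$.
The stabilizer of $L$ is filtered with quotients $\gl(L)$, $L$, $\Lambda^2L$, and the
associated graded space $\epsilon_0\oplus\epsilon_1\oplus\epsilon_2$ of $\epsilon$ is
abelian. We have $\dim\epsilon_1\le1$ and $\epsilon_0=v\otimes F$, where
$F\subset(L/kv)^*$ has some dimension $s$. Since $\epsilon_0$ kills $\epsilon_2$, the
image of $\epsilon_2$ in $\Lambda^2(L/kv)$ lies in $\Lambda^2(F^\perp)$. Therefore
\[
r\le s+1+(n-1)+\binom{n-1-s}2 .
\]
The right side is convex in $s$. It equals $\binom n2-n+4<r$ at $s=1$, and $2n-1<r$
at $s=n-1$. Hence $s=0$, and $\epsilon L=0$.
\end{proof}

\begin{ex}\label{ex:sl}
Let $n\ge4$, and let $\mathcal S$ and $\mathcal Q$ be the tautological subbundle and
quotient bundle on $\Grass(a,n)$. For $r>\lfloor(n-1)^2/4\rfloor+1$,
\[
\bE(r,\fsl_n)\ \simeq\coprod_{a(n-a)\ge r}
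\Grass\bigl(r,\mathcal Hom(\mathcal Q,\mathcal S)\bigr).
\]
In particular, the product of any two matrices in an elementary subalgebra of such a
dimension is zero. This fails for every smaller $r$, as one sees by applying
Lemma~\ref{lem:line} to $M_a$, $M_{a+1}$ and the roots $e_1-e_{a+1}$, $e_{a+1}-e_n$,
with $a=\lfloor(n-1)/2\rfloor$.
\end{ex}

\section{Connected components of $\bE(r,\fg)$}\label{sec:comp}

We turn to arbitrary $r$ and arbitrary rank. The first two lemmas hold in every
characteristic.

\begin{lemma}\label{lem:chain}
Two $B$-fixed points in the same connected component of $\bE(r,\fg)$ are linked by a
sequence of $B$-fixed points in which consecutive terms lie on an irreducible
$B$-stable curve.
\end{lemma}

\begin{proof}
Choose a connected projective curve in $\bE(r,\fg)$ through the two points. The
closure of its $B$-orbit in the Hilbert scheme contains a $B$-fixed point. The
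corresponding curve still passes through both points, and it is connected by the
principle of connectedness \cite[Ex.~III.11.4]{Har}. As $B$ is connected, it
stabilizes each irreducible component of this curve and fixes each point where two
components meet.
\end{proof}

\begin{lemma}\label{lem:curve}
Assume that $\Phi$ is not of type $G_2$. Let $\fg_I\ne\fg_{I'}$ be $B$-fixed points
on an irreducible $T$-stable curve in $\bE(r,\fg)$. Then
$I'\setminus I=(I\setminus I')+\chi$ for some weight $\chi$, and the curve contains a
point of the form
\begin{equation}\label{eq:curve}
\fg_{I\cap I'}\oplus\bigoplus_{\gamma\in I\setminus I'}
k(x_\gamma+c_\gamma x_{\gamma+\chi}),\qquad c_\gamma\in k^\times .
\end{equation}
\end{lemma}

\begin{proof}
Since there are finitely many $T$-fixed points, the curve is the closure of a
one-dimensional orbit $T\cdot\epsilon$. The point $\epsilon$ is fixed by a subtorus
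of codimension one. So $\epsilon=\bigoplus\epsilon_\ell$, where $\ell$ runs over a
family of parallel lines in the weight space and $\epsilon_\ell$ involves only
weights on $\ell$. With a suitable orientation of the lines, $\fg_I$ and $\fg_{I'}$
are spanned by the lowest and the highest terms, respectively, of the elements of
the $\epsilon_\ell$. In particular, the two extreme weights occurring in
$\epsilon_\ell$ lie in $I\cup I'$, so all weights occurring in $\epsilon$ are
positive roots.

Outside type $G_2$, a line contains at most two positive roots unless it contains
exactly three, forming a string $\gamma,\gamma+\beta,\gamma+2\beta$ with $\beta>0$.
Suppose that the bottom root $\gamma$ of such a string occurs in $\epsilon_\ell$.
Then $\gamma$ lies in $I$ or $I'$. The root subgroup of $\beta$ sends $x_\gamma$ to
$x_\gamma\pm tx_{\gamma+\beta}\pm t^2x_{\gamma+2\beta}$, so this set contains the
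whole string, and $\epsilon_\ell$ is $T$-stable. Thus in all cases $\epsilon_\ell$ is
either $T$-stable or spanned by a vector $x_\gamma+cx_{\gamma'}$ with $c\ne0$,
$\gamma\in I\setminus I'$ and $\gamma'\in I'\setminus I$. Moreover $\gamma'-\gamma$ is
not twice a root.

The differences $\gamma'-\gamma$ are positive rational multiples of one another.
Normalize the shortest roots to have length $1$. The squared lengths of the
differences are then integers between $1$ and $6$. So two differences are equal
unless their squared lengths are $1$ and $4$. In that case the first is a root and
the second is twice a root, which we have excluded.
\end{proof}

\begin{thm}\label{thm:comp}
Assume that $p>2$, and that $p>3$ in type $G_2$. For every $r$, sending a vertex $M$
to the component containing $\Grass(r,\fg_M)$ gives a bijection from the connected
components of $\Gamma_r$ to the connected components of $\bE(r,\fg)$.
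\end{thm}

\begin{proof}
The map is well defined by Lemma~\ref{lem:line}. It is surjective by Borel's theorem
and Lemma~\ref{lem:fixed}.

If $\Phi$ is not simply laced, Proposition~\ref{prop:graph} shows that $\Gamma_r$ has
at most one component, except in type $B_n$ with $n\ge4$ and $r=2n-1$. In that case
there are two, one of which is the isolated vertex $M_1$. By
Theorem~\ref{thm:bundle}, the component of $\bE(r,\fg)$ through $\fg_{M_1}$ is a flag
variety and so contains no other $B$-fixed point. Thus the map is injective.

Now let $\Phi$ be simply laced. If two abelian ideals of cardinality $r$ share at
least $r-1$ roots, then any maximal abelian ideals containing them are equal or
joined in $\Gamma_r$. By Lemma~\ref{lem:chain}, it therefore suffices to consider
$I,I'$ as in Lemma~\ref{lem:curve} with $|I\setminus I'|\geq2$, and to find an
abelian ideal $J$ of cardinality $r$ sharing $r-1$ roots with each.

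Since $I$ and $I'$ are ideals, $\chi$ is not a root, so $(\chi,\chi)\geq4$. For
distinct $\gamma,\delta\in I\setminus I'$, the vector $\gamma+\delta+\chi$ is a sum
of two positive roots and is nonzero. Formula \eqref{eq:norm} then forces
$(\chi,\chi)=4$ and $(\gamma,\delta)=1$. The commutativity of \eqref{eq:curve} gives
$[c_\gamma x_{\gamma+\chi},x_\delta]=[c_\delta x_{\delta+\chi},x_\gamma]$. By
Lemma~\ref{lem:three}, whose proof does not depend on the rank, $I\setminus I'$ has
exactly two elements $\gamma,\delta$. We may assume that $\delta-\gamma$ is a positive
root.

Then $\gamma$ is minimal in $I$, and $\gamma+\chi$ is minimal in $I'$. So
\[
J=(I\cap I')\cup\{\delta,\delta+\chi\}
=(I\setminus\{\gamma\})\cup(I'\setminus\{\gamma+\chi\})
\]
is a union of two abelian ideals. It is abelian because $(\delta,\delta+\chi)=0$.
\end{proof}

\begin{ex}\label{ex:G2}
Consider type $G_2$, with short simple root $\alpha$ and long simple root $\beta$,
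and let $\fg_I$ be a $B$-fixed point. In any characteristic, $B$-stability gives the
implications
\[
\alpha\in I\Rightarrow\alpha+\beta\in I,\qquad
\beta\in I\Rightarrow3\alpha+\beta\in I .
\]
Since $[x_\beta,x_{3\alpha+\beta}]\neq0$, we have $\beta\notin I$. If $p=3$, then also
$\alpha\notin I$, and the other four positive root vectors span an elementary
subalgebra. So $\bE(r,\fg)$ is connected for $r\le4$ and empty for $r>4$.
\end{ex}

\begin{cor}\label{cor:list}
Assume $p>2$. In type $A_{n-1}$ with $n\ge3$, the variety $\bE(r,\fg)$ has one
connected component for each integer $a$ with
\[
a(n-a)-\min(a,n-a)+2\le r\le a(n-a),
\]
together with one further component if $r\le\lfloor(n-1)^2/4\rfloor+1$. In the other
types, $\bE(r,\fg)$ is connected or empty, with the following exceptions.
\begin{enumerate}
\item There are three components in type $D_4$ for $r=6$.
\item There are two components in type $B_n$ with $n\ge4$ for $r=2n-1$, and in type
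$D_n$ with $n\ge5$ for $r=2n-2$ and for $\binom n2-n+4\le r\le\binom n2$.
\item There are two components in type $E_6$ for $13\le r\le16$, in type $E_7$ for
$r=20$, and in type $E_8$ for $r=34$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:comp} and Example~\ref{ex:G2} with
Proposition~\ref{prop:graph}. In type $A$, the integers $a$ with $a(n-1-a)\ge r-1$
form an interval, so all vertices which are not isolated lie in one component.
\end{proof}

\section{Characteristic two}\label{sec:two}

Let $p=2$, with $G$ simply connected. Lemmas \ref{lem:line} and \ref{lem:three} both
fail, so some of the earlier connections disappear and new ones arise.

\begin{defn}
Let $\fg_I\neq\fg_{I'}$ be $B$-fixed points of $\bE(r,\fg)$. We call $I'$ a
{\it shift} of $I$ if $I'\setminus I=(I\setminus I')+\chi$ for some $\chi$, and for
all $\gamma,\delta\in I\setminus I'$,
\begin{equation}\label{eq:shift}
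[x_\gamma,x_{\gamma+\chi}]=0,\qquad
[x_\gamma,x_{\delta+\chi}]=[x_\delta,x_{\gamma+\chi}].
\end{equation}
\end{defn}

In the simply laced case, \eqref{eq:shift} amounts to $(\chi,\chi)=4$, by
\eqref{eq:norm}.

\begin{thm}\label{thm:two}
Let $p=2$. For every $r$, the connected components of $\bE(r,\fg)$ correspond
bijectively to the classes of $B$-fixed points under the equivalence relation
generated by shifts.
\end{thm}

\begin{proof}
The subspace \eqref{eq:curve} is elementary if and only if
\[
[x_\gamma,x_{\gamma+\chi}]=0,\qquad
c_\delta[x_\gamma,x_{\delta+\chi}]=c_\gamma[x_\delta,x_{\gamma+\chi}]
\]
for all $\gamma,\delta\in I\setminus I'$. Each bracket in the second equation is
either $0$ or $x_{\gamma+\delta+\chi}$. So these equations have a solution with all
$c_\gamma\neq0$ exactly when \eqref{eq:shift} holds. The $T$-orbit closure of such a
subspace joins $\fg_I$ to $\fg_{I'}$. Outside type $G_2$, the theorem now follows
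from Lemmas \ref{lem:chain} and \ref{lem:curve}.

In type $G_2$, use the notation of Example~\ref{ex:G2}. The $B$-fixed points are
given by the initial segments of $(\theta,3\alpha+\beta,2\alpha+\beta)$ and of
$(\theta,3\alpha+\beta,\alpha+\beta,\alpha)$. So there is at most one, unless $r=3$.
The first paragraph of the proof of Lemma~\ref{lem:curve} shows that a $T$-stable
curve joining the two points for $r=3$ would contain a subalgebra with an element
$x_{\alpha+\beta}+cx_{2\alpha+\beta}$, $c\ne0$. This element has nonzero square. So
the two points lie in different components, and neither is a shift of the other.
\end{proof}

\begin{ex}
In type $D_n$ with $n\ge5$, the ideal $M_n$ is a shift of $M_{n-1}$, with
$\chi=2e_n$. Hence $\bE(\binom n2,\fg)$ is connected for $p=2$, although it has two
components for every odd $p$. Thus the restriction on $p$ in Theorems
\ref{thm:bundle} and \ref{thm:comp} cannot be dropped.
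\end{ex}

For $\SL_n$ the change goes the other way, and the threshold drops by one.

\begin{thm}
Let $p=2$, $G=\SL_n$ and $n\ge4$. Suppose that $2\le a\le n-2$ and
\[
a(n-a)-\min(a,n-a)<r\le a(n-a).
\]
Then $\pi_{M_a}$ is an isomorphism onto a connected component of $\bE(r,\fsl_n)$. The
complement of all these components is connected or empty. In particular, for
$n\geq5$ the isomorphism of Example~\ref{ex:sl} holds for all
$r>\lfloor(n-1)^2/4\rfloor$.
\end{thm}

\begin{proof}
The proofs of Proposition~\ref{prop:crit} and Lemma~\ref{lem:cent} remain valid,
since the structure constants are nonzero and $h_\beta\notin\fz$. In the former we may
replace $\cZ$ by the closed subscheme on which, in addition, $x^{[2]}\in\fz$ for all
sections $x$ of the tautological bundle. It is then enough to check (b) for cocycles
with $[\phi(x),x]\in\fz$ for all $x$.

Regard $M=M_a$ as an $a\times(n-a)$ rectangle. The ideal $I$ omits fewer than
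$\min(a,n-a)$ boxes. Since $r>\mu(M)$, statement \eqref{eq:rank} holds with $1$ in
place of $2$, which gives (a). We follow the proof of Proposition~\ref{prop:ADE}. Now
$S_\gamma$ is nonempty for $\gamma\in S$, and the extra condition on $\phi$ gives
$\gamma\notin S_\gamma$. So again $|S|\ne1$.

In Case 1, the condition $\gamma\notin S_\gamma$ forces $(\chi,\chi)=4$. Just four
roots $\gamma$ satisfy $(\gamma,\chi)=-2$, and they form two orthogonal pairs. The
set $S$ contains no orthogonal pair, because the corresponding $h_\gamma,h_\delta$
are linearly independent in $\fsl_n$. So $S=\{\gamma,\delta\}$, with $\gamma,\delta$
in the same row or column. By symmetry we may take $\gamma=e_i-e_t$ and
$\delta=e_j-e_t$. Then $\gamma+\chi=e_l-e_j$ and $\delta+\chi=e_l-e_i$ for some $l$.
Thus $S_\gamma$ contains every box of $I$ in row $j$, and $S_\delta$ contains every box
of $I$ in row $i$. So each of these rows contains just one box of $I$, and $I$ omits
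at least $2(n-a-1)\geq n-a$ boxes. This is a contradiction.

In Case 2, write $\beta=e_i-e_j$. The graph $R$ is complete bipartite, its parts
consisting of roots of the forms $e_i-e_*$ and $e_*-e_j$. If $\beta\notin I$, every
vertex has a neighbour, so $R$ is connected and the $c_\gamma$ agree. The same
conclusion holds if $\beta\in I$ and both parts are nonempty. Otherwise we may assume
by symmetry that $\beta$ is the only box of $I$ in its row. Then $I$ contains all the
other rows. Choose a column $j'\ne j$. For $i'\neq i$, the root
$\eta=e_{i'}-e_{j'}$ lies in $I\setminus S$, so $\eta(h)x_\eta=[y_\eta,x_\beta]=0$,
where $h=y_\beta$. By \eqref{eq:h}, we get $c_\gamma=(e_j-e_{j'})(h)$ for every
$\gamma=e_{i'}-e_j$ in $R$. So the $c_\gamma$ agree, and (b) is proved.

Every other component contains one of the remaining varieties $X_a$. We have
$X_a\cap X_{a+1}\ne\emptyset$ when $r\le a(n-1-a)$, and such $a$ form an interval.
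This links all the remaining $X_a$, except for $X_1$ and $X_{n-1}$ when $r=n-1$. In
that case the matrices
\[
E_{12}+tE_{3n},\qquad E_{13}+tE_{2n},\qquad E_{1j}\quad(j\ge4)
\]
span a family of elementary subalgebras joining $X_1$ to $X_3$. Symmetrically,
$X_{n-1}$ is joined to $X_{n-3}$. For $n=4$ these are the only remaining varieties.
For $n\ge5$ the varieties $X_2,\dots,X_{n-2}$ are already linked, since
$2(n-3)\geq n-1$.
\end{proof}

\end{document}
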